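# A short proof that p-dialectical completions of arithmetic escape every uniformly $\Delta^0_2$ class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amidei, Andrews, Pianigiani, San Mauro and Sorbi proved that no uniformly $\Delta^0_2$ class contains all p-dialectical completions of Peano Arithmetic. Their proof is a finite-injury construction. We give a short proof with no priority argument, in which the revising function is written down directly from one Rosser-style fixed point. The proof also gives more: no axioms are added, the proposing function is arbitrary, and PA can be replaced by any consistent c.e. extension of Robinson's arithmetic.

## 1. The known result and what is new

Dialectical systems were introduced by Magari [6] as a model of mathematics done by trial and error. The q-dialectical and p-dialectical variants were introduced in [2] and [1], respectively. The main theorem of [1] is the following.

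> **[1, Theorem 6.3].** If $\mathcal A=\{V_e:e\in\omega\}$ and the relation $x\in V_e$ is $\Delta^0_2$, then there is a p-dialectical system $p$ with connectives such that $A_p$ is a completion of PA and $A_p\notin\mathcal A$.

The proof in [1] first uses the recursion theorem relative to $\emptyset^{(n)}$ to obtain a sentence independent of every consistent extension of PA by a $\Delta_{n+1}$ sentence. A finite-injury construction then builds a proposing function, a revising function and a c.e. extension of PA simultaneously. Its verification takes seven lemmas, together with general results about p-dialectical systems. I know of no other proof. The later paper [3] quotes the resulting separation from dialectical systems and solves a different problem from [1].

We prove the following statement. The case $T=\mathrm{PA}$ contains the theorem above.

**Theorem.** *Let $T$ be a consistent c.e. theory in the language of arithmetic containing Robinson's $\mathrm Q$. Let $H_T(X)$ be the set of sentences provable in $T+X$, and let $c$ be $0=1$. Let $(V_e)_{e\in\omega}$ be uniformly $\Delta^0_2$. Then there is a computable function $f^-$ such that, for every computable permutation $f$,*
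$$p=\langle H_T,f,f^-,c\rangle$$
*is a loopless p-dialectical system with connectives, and $A_p$ is a completion of $T$ different from every $V_e$.*

The main contribution is the proof. As in [1], a guess about $V_e(x)$ is tied to a sentence that becomes refutable if the guess changes. The new step is to let a single orbit of $f^-$ list *all* such guesses, for all $x$ and in all finite contexts. Every consistent member of this list diagonalizes against $V_e$, and some member is consistent with whatever has been accepted earlier. So we never have to choose or protect a witness.

The fixed point in Lemma 1 is a form of Shepherdson's classical witness-comparison argument [7]. Building a completion by meeting dense sets is the familiar Rasiowa–Sikorski idea. The proof of the Theorem uses only the definitions of [1] and the textbook facts listed in Section 2.

## 2. Definitions and standard facts

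### p-dialectical systems

A *p-dialectical system* is a tuple $p=\langle H,f,f^-,c\rangle$ in which:

- $H$ is an enumeration operator with $X\subseteq H(X)=H(H(X))$ for all $X$, $H(\emptyset)\neq\emptyset$ and $H(\{c\})=\omega$;
- $f$, the *proposing function*, is a computable permutation of $\omega$, and we write $f_u=f(u)$;
- $f^-$, the *revising function*, is computable, and every *orbit* $x,f^-(x),f^-(f^-(x)),\dots$ is an infinite set.

Fix a computable approximation $H_0\subseteq H_1\subseteq\cdots$ to $H$. At each stage the system holds a list $(\rho_0,\dots,\rho_m)$, starting with $(f_0)$ at stage $0$. It passes from stage $s$ to stage $s+1$ as follows.

- If $c\notin H_s(\{\rho_0,\dots,\rho_m\})$, append $f_{m+1}$.
- Otherwise take the least $z$ with $c\in H_s(\{\rho_0,\dots,\rho_z\})$ and *revise* position $z$. The new list is $(\rho_0,\dots,\rho_{z-1},f^-(\rho_z))$.

In [1] each position carries a stack. Only its top affects the run, so we record only the top.

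The *provisional theses* at stage $s$ are $A_s=H_s(\{\rho_0,\dots,\rho_{m-1}\})$, with $A_s=\emptyset$ if $m=0$. The set of *final theses*, or the set *represented* by $p$, is
$$A_p=\{x: x\in A_s\text{ for all sufficiently large }s\}.$$
The system is *loopless* if each position takes only finitely many values. Our proof works for every approximation to $H$.

A system is *with connectives* if there are injective computable functions $\neg,\to,\wedge,\vee$ satisfying:

1. $c\in H(\{x,\neg x\})$;
2. $H(\{\neg\neg x\})=H(\{x\})$;
3. $x\vee\neg x\in H(\emptyset)$;
4. $H(X\cup\{x\vee y\})=H(X\cup\{x\})\cap H(X\cup\{y\})$;
5. if $c\in H(X\cup\{x\})$, then $\neg x\in H(X)$;
6. $x\in H(X\cup\{y\})$ if and only if $(y\to x)\in H(X)$.

We identify sentences with natural numbers by a computable bijection. By classical logic, $H_T$ and $c=(0=1)$ satisfy all the conditions on $H$ and $c$, including 1–6.

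### Standard facts

See [4] or [5] for (F1)–(F3), and [8] for (F4).

**(F1)** Every computable relation is expressed by a formula whose true numerical instances are provable in $\mathrm Q$ and whose false ones are refutable in $\mathrm Q$. We use the same symbol for the relation and the formula. For each $k$, $\mathrm Q$ proves
$$\forall t\,(t\le\bar k\leftrightarrow t=\bar0\vee\dots\vee t=\bar k)\qquad\text{and}\qquad\forall t\,(t\le\bar k\vee\bar k\le t).$$

**(F2)** *Diagonal lemma.* From a formula $\psi(y)$ one can compute a sentence $\theta$ with $\mathrm Q\vdash\theta\leftrightarrow\psi(\ulcorner\theta\urcorner)$.

**(F3)** *Gödel–Rosser theorem.* Every consistent c.e. extension of $\mathrm Q$ is incomplete.

**(F4)** *Limit lemma.* There is a computable $\{0,1\}$-valued function $V_{e,s}(x)$ with $\lim_s V_{e,s}(x)=V_e(x)$, where sets are identified with their characteristic functions.

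## 3. Proof of the Theorem

In this section, "consistent" means consistent with $T$, and a "completion" is a complete, consistent, deductively closed extension of $T$.

### Step 1. A sentence whose consistency certifies a $\Pi^0_1$ fact

**Lemma 1.** *Let $P(n,t)$ be a computable relation. From a sentence $\sigma$ and a number $n$ one can compute a sentence $\theta$ such that $T\vdash\theta\to\sigma$ and*
$$\theta\text{ is consistent}\iff\sigma\text{ is consistent and }P(n,t)\text{ holds for all }t.$$

*Proof.* Let $\mathrm{Ref}(y,w)$ be the computable relation "the negation of the sentence with Gödel number $y$ appears within $w$ steps of a fixed enumeration of the theorems of $T$". By (F2), compute $\theta$ with
$$T\vdash\ \theta\leftrightarrow\Big[\sigma\wedge\forall t\,\big(P(\bar n,t)\vee\exists w\le t\ \mathrm{Ref}(\ulcorner\theta\urcorner,w)\big)\Big].$$

Suppose $\theta$ is consistent. Then so is $\sigma$, and $\mathrm{Ref}(\ulcorner\theta\urcorner,w)$ fails for every $w$. If $P(n,k)$ failed for some $k$, then by (F1) $T$ would refute the instance $t=\bar k$ of the second conjunct, and hence would refute $\theta$. So $P(n,k)$ holds for all $k$.

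For the converse, suppose that $P(n,t)$ holds for all $t$ but $\theta$ is inconsistent. Choose $k$ with $\mathrm{Ref}(\ulcorner\theta\urcorner,k)$. By (F1), $T$ proves the second conjunct: for $t\le\bar k$ use the first disjunct, and for $\bar k\le t$ use $w=\bar k$. Thus $T\vdash\theta\leftrightarrow\sigma$, so $\sigma$ is inconsistent. ∎

### Step 2. The list of all guesses

**Lemma 2.** *There is a computable array of sentences $\theta_{e,k}$ such that, for each $e$:*

*(a) a completion containing some $\theta_{e,k}$ is different from $V_e$;*

*(b) every consistent sentence is consistent with $\theta_{e,k}$ for infinitely many $k$.*

*Proof.* Let $k$ code a triple $(\lambda,x,s)$, where $\lambda$ and $x$ are sentences and $s\in\omega$. Put
$$\delta=\begin{cases}\neg x&\text{if }V_{e,s}(x)=1,\\ x&\text{if }V_{e,s}(x)=0.\end{cases}$$
By Lemma 1, with $n$ coding $(e,x,s)$, compute a sentence $\theta_{e,k}$ that implies $\lambda\wedge\delta$ in $T$ and is consistent exactly when
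$$\lambda\wedge\delta\text{ is consistent}\quad\text{and}\quad V_{e,s+t}(x)=V_{e,s}(x)\text{ for all }t.$$

(a) If a completion contains $\theta_{e,k}$, then $\theta_{e,k}$ is consistent, so $V_e(x)=V_{e,s}(x)$. The completion also contains $\delta$, so it disagrees with $V_e$ at $x$.

(b) Let $\lambda$ be consistent. By (F3), choose $x$ independent of $T+\lambda$. For every sufficiently large $s$, the triple $(\lambda,x,s)$ satisfies both displayed conditions. The corresponding $\theta_{e,k}$ is then consistent and implies $\lambda$. ∎

### Step 3. The revising function

Let $a_{e,k}$ be the sentence $\theta_{e,k}\wedge(\bar e=\bar e\wedge\bar k=\bar k)$. It is equivalent to $\theta_{e,k}$, and $e$ and $k$ can be read off from it. Hence the $a_{e,k}$ are distinct, and the following function is computable:
$$f^-(x)=\begin{cases}a_{e,k+1}&\text{if }x=a_{e,k},\\ a_{0,0}&\text{if }x\text{ is not of this form.}\end{cases}$$
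Every orbit contains a tail of some row $(a_{e,k})_{k\in\omega}$ and is therefore infinite. So, for any computable permutation $f$, the tuple $p=\langle H_T,f,f^-,c\rangle$ is a p-dialectical system with connectives.

Define sentences $b_u$ recursively. Writing $L_u=\{b_0,\dots,b_{u-1}\}$, let
$$b_u=\text{the first member of the orbit of }f_u\text{ that is consistent with }L_u.$$
Inductively $L_u$ is consistent, so $b_u$ exists by Lemma 2(b) applied to the conjunction of $L_u$.

Let $B=\bigcup_u H_T(L_u)$. This is a consistent, deductively closed extension of $T$. It is complete, because every sentence is some $f_u$, and either $b_u=f_u$ or $T+L_u\vdash\neg f_u$.

Given $e$, choose $u$ with $f_u=a_{e,0}$. Then $b_u=a_{e,k}$ for some $k$, so $B\ne V_e$ by Lemma 2(a).

### Step 4. The system represents $B$

We claim that there are stages $s_0<s_1<\cdots$ such that the list at stage $s_u$ is $(b_0,\dots,b_{u-1},f_u)$.

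Take $s_0=0$, and suppose $s_u$ is given. Since $L_u$ is consistent, no position below $u$ is revised again. From stage $s_u$ on, the list therefore properly extends $(b_0,\dots,b_{u-1})$. An entry at position $u$ is eventually revised if it is inconsistent with $L_u$, and is never revised otherwise. So position $u$ moves along the orbit of $f_u$ and stops at $b_u$.

At the first stage $s\ge s_u$ at which position $u$ holds $b_u$, this position has just been created or revised. The list is then exactly $(b_0,\dots,b_u)$. It is consistent, so the next step appends $f_{u+1}$. Taking $s_{u+1}=s+1$ proves the claim. Since every position settles, $p$ is loopless.

For $u\ge1$ we now have
$$A_s\supseteq H_s(L_u)\ \text{ for all }s\ge s_u,\qquad\text{and}\qquad A_{s_u}=H_{s_u}(L_u)\subseteq B.$$
The first statement gives $B\subseteq A_p$. The second holds at arbitrarily late stages, so it gives $A_p\subseteq B$. Thus $A_p=B$, and the Theorem is proved. ∎

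## 4. The separation corollary

In [1] the main theorem is applied to separate p-dialectical completions from dialectical and q-dialectical ones. For completeness we derive this consequence as well. Nothing in this section is needed for the Theorem.

A *q-dialectical system* has an additional number $c^-$, and is *consistent* if $c,c^-\notin H(\emptyset)$. A consistent system runs as in Section 2, except that it looks for the least $z$ such that $H_s(\{\rho_0,\dots,\rho_z\})$ contains $c$ or $c^-$.

- If that set contains $c$, the list becomes $(\rho_0,\dots,\rho_{z-1},\text{blank},f_{z+1})$. Blanks are ignored as premises.
- Otherwise position $z$ is revised by $f^-$.

A consistent *dialectical system* runs in the same way with $c^-=c$, so it never uses $f^-$. An inconsistent one represents $\emptyset$ under the conventions of [1]. An approximation is *good* if $H_s(H_s(X))\subseteq H_s(X)$ for all $s$ and $X$, and $X\subseteq H_s(X)$ whenever $\max X\le s$.

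We use the following earlier description of these runs, from [6] and [2, Lemmas 3.8 and 3.18]. In a consistent dialectical system, or a consistent loopless q-dialectical system, every position settles. If $L_u$ is the set of final entries below position $u$, then
$$f_u\text{ is a final thesis}\iff\text{position }u\text{ settles on }f_u\iff c^-\notin H(L_u\cup\{f_u\}).\tag{$*$}$$
The last condition also excludes $c$, because $H(\{c\})=\omega$.

**Corollary** (compare [1, Theorem 4.6 and Corollary 6.11]). *Some p-dialectical completion of PA is represented by no dialectical system, and by no consistent loopless q-dialectical system with connectives run on a good approximation.*

*Proof.* We first show that each such run uses $f^-$ only finitely often, following the idea of [1, Theorem 4.6]. Only the q-dialectical case needs an argument.

Choose $u$ with $f_u=\neg c^-$. We have $c^-\notin H(L_u)$, since otherwise a position below $u$ would change after settling. Rules 3 and 4 give
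$$H(L_u\cup\{c^-\})\cap H(L_u\cup\{\neg c^-\})=H(L_u),$$
so $c^-\notin H(L_u\cup\{\neg c^-\})$. By $(*)$, position $u$ settles on $\neg c^-$.

At a sufficiently late stage $s$, any selected position $z$ exceeds $u$, so $X=\{\rho_0,\dots,\rho_z\}$ contains $\neg c^-$. If $c^-\in H_s(X)$ at such a stage, then
$$c\in H_s(\{c^-,\neg c^-\})\subseteq H_s(H_s(X))\subseteq H_s(X).$$
Hence $f^-$ is not used at that stage.

It follows that there is $v$ such that, for all $u\ge v$, the set $L_{u+1}$ is $L_u\cup\{f_u\}$ if the conditions in $(*)$ hold, and is $L_u$ otherwise. So $\emptyset'$ computes the final theses uniformly from finite data: indices for $H$ and $f$, the numbers $c^-$ and $v$, and the finite sets $L_0,\dots,L_v$.

This algorithm can be made total on arbitrary data. On input $x$, first ask $\emptyset'$ whether there is $u$ such that $f_0,\dots,f_u$ are defined and $f_u=x$. If not, answer "no". Otherwise run the recursion up to the least such $u$ and test the last condition in $(*)$.

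Enumerating all finite data gives a uniformly $\Delta^0_2$ class containing all the sets represented by these runs. Apply the Theorem to this class with $T=\mathrm{PA}$. ∎
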